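\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title{A short proof of $2$-integrability for graphs with smallest eigenvalue at least $-3$ and large minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

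\begin{abstract}
We give a short proof of the theorem of Koolen, Yang and Yang that sufficiently large minimal degree forces a graph with smallest eigenvalue at least $-3$ to be $2$-integrable. The proof works directly with Gram vectors and their averages over cliques. Apart from linear algebra, it uses only Ramsey's theorem and the classification of root lattices.
\end{abstract}

\textbf{Keywords:} smallest eigenvalue, $s$-integrability, root lattice, Gram matrix, rounding

\textbf{AMS classification:} 05C50, 11H99

\section{Introduction}

(Our notation is collected in Section \ref{prelim}.) Two classical theorems describe the graphs whose smallest eigenvalue is not far below $-2$. The first was obtained in 1976 by Cameron, Goethals, Seidel and Shult \cite{Cameron}, by means of root systems.

\begin{theorem}
A connected graph on more than $36$ vertices with no eigenvalue below $-2$ is a generalized line graph.
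\end{theorem}

The second is due to Hoffman \cite{Hoff1977}, who studied the large cliques of the graph.

\begin{theorem}
Fix $\lambda$ with $-1-\sqrt2<\lambda\le-2$. A connected graph with no eigenvalue below $\lambda$ is a generalized line graph once its minimal degree is large enough in terms of $\lambda$.
\end{theorem}

To go on to $-3$, one needs the following notion. A graph with adjacency matrix $A$ and smallest eigenvalue $\lambda_{\min}$ is \emph{$s$-integrable} if $s(A-\lfloor\lambda_{\min}\rfloor I)=N^TN$ for some integral matrix $N$. The purpose of this paper is to give a simpler proof of the following theorem of Koolen, Yang and Yang \cite[Theorem 1.3]{KYY}.

\begin{theorem}\label{main}
For a suitable positive integer $K$, every connected graph with minimal degree at least $K$ and smallest eigenvalue at least $-3$ is $2$-integrable.
\end{theorem}

Here is the idea. Write $A+3I$ as the Gram matrix of vectors $\bv_x$. The average of the $\bv_x$ over a large clique is almost a unit vector, and its inner products with all $\bv_x$ and with all other such averages are almost integers. Choose a maximal almost orthogonal family of these averages, and subtract from each $\bv_x$ the members that have inner product near $1$ with it. The Gram matrix of the remainders is entrywise close to an integral matrix $M$ with diagonal entries at most $2$. A rounding argument shows that $M$ is itself positive semidefinite, and so root lattices apply to it.

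\begin{remark}\label{compare}
\begin{enumerate}
\item The proof in \cite{KYY} is carried out in the theory of Hoffman graphs of Woo and Neumaier \cite{Woo}. Besides Ramsey's theorem and root lattices, it uses the structure theory of quasi-cliques and associated Hoffman graphs \cite[Proposition 4.1]{KKY}, the Hoffman--Ostrowski limit theorem \cite[Theorem 2.14]{JKMT}, a second limit theorem for matrices, Vijayakumar's theorem on forbidden signed graphs \cite[Theorem 4.2]{Vijayakumar}, and an analysis of minimal forbidden fat Hoffman graphs. Cao, Koolen, Liu and Yang \cite{CKLY1,CKLY2} recently extended the theorem to signed graphs by the same route. We know of no other proof.

\item We use none of these five ingredients. The structure theory and the Hoffman--Ostrowski theorem are replaced by one inequality, applied twice (Lemma \ref{centroid}). The other three are replaced by Theorem \ref{local}, which we prove in full. The only results taken without proof are Theorems \ref{witt} and \ref{ramsey}.

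\item Several ideas are borrowed. The decomposition in Theorem \ref{decomp} is \cite[Theorem 5.3]{KYY} in matrix form. Finding cliques by excluding a claw, testing positive semidefiniteness on submatrices of bounded order, and finishing with root lattices are also as in \cite{KYY}. That a large clique acts like a unit vector underlies \cite{Hoff1977,Woo}, and the normalized sum of its vectors appears in the proofs of the limit theorems in \cite{JKMT,KYY}. Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS} use a related projection away from a large clique for equiangular lines. What we believe to be new is the construction of the decomposition directly from averages, and the proof of Theorem \ref{local} by rounding.
\end{enumerate}
\end{remark}

Section \ref{prelim} recalls root lattices. Sections \ref{secround} and \ref{secforb} treat integral matrices with diagonal entries at most $2$, and Theorem \ref{main} is proved in Section \ref{secmain}.

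\section{Definitions and preliminaries}\label{prelim}

\subsection{Matrices}

We write $I$ and $J$ for the identity and all-ones matrices, and $M[S]$ for the principal submatrix of $M$ on the index set $S$. The \emph{graph of} a symmetric matrix $M$ joins distinct indices $i$ and $j$ when $M_{ij}\neq0$. If this graph is connected, $M$ is \emph{irreducible}. Throughout,
\[
\cM:=\{\text{symmetric integral matrices with diagonal entries in }\{0,1,2\}\}.
\]

\subsection{Lattices}

The \emph{norm} of a vector $\bw$ is $\|\bw\|^2=(\bw,\bw)$. A lattice in a Euclidean space is \emph{integral} if all its inner products are integers, and it is a \emph{root lattice} if, in addition, its vectors of norm $2$ generate it. We need the classification in the following form.

\begin{theorem}[\cite{Witt}]\label{witt}
Every root lattice is an orthogonal direct sum of copies of the lattices $A_k\subset\Z^{k+1}$, $D_k\subset\Z^k$ and $E_6\subset E_7\subset E_8\subset\Z^8\cup(\Z+\frac12)^8$.
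\end{theorem}

The next lemma is a standard consequence.

\begin{lemma}\label{gram}
Let $M\in\cM$ be positive semidefinite.
\begin{enumerate}
\item If $M$ is irreducible and has rank greater than $8$, then $M$ is the Gram matrix of vectors in some $\Z^k$.
\item The matrix $2M$ is the Gram matrix of vectors in some $\Z^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we may assume that $M$ is irreducible and non-zero. Then $M$ is the Gram matrix of vectors of norm $1$ or $2$, which generate an integral lattice $\Lambda$. Distinct unit vectors of $\Lambda$ are orthogonal or opposite, and they generate an orthogonal summand $\Lambda_1\cong\Z^k$ of $\Lambda$. Its complement $\Lambda_2$ has no unit vector, so each generator lies in $\Lambda_1$ or in $\Lambda_2$. Hence $\Lambda_2$ is a root lattice, and each generator in $\Lambda_2$ lies in a single one of the summands given by Theorem \ref{witt}. By irreducibility, $M$ is the Gram matrix of vectors in some $\Z^k$ or in $E_8$. This gives (i).

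For (ii), we may take $k$ even. The map
\[
(w_1,w_2,w_3,w_4,\ldots)\mapsto(w_1+w_2,\ w_1-w_2,\ w_3+w_4,\ w_3-w_4,\ldots)
\]
doubles inner products, and it sends both $\Z^k$ and $E_8$ to integral vectors.
\end{proof}

\section{A rounding result}\label{secround}

Let $\br_j$ ($j\in X$) be vectors of norm $1$ or $2$ in $\Z^k$. Each $\br_j$ has the form $\pm\be_a$ or $\pm\be_a\pm\be_b$, and accordingly we regard $j$ as a loop at $a$ or as an edge $ab$ of a multigraph on the coordinates. For $S\subseteq X$, let $V(S)$ be the set of ends of the members of $S$, so that $\br_j\in\Z^{V(S)}$ for $j\in S$. Call $S$ \emph{thick} if every component of the multigraph $(V(S),S)$ has at least $72$ vertices. A union of thick sets is thick.

\begin{lemma}\label{round}
Let $S$ be thick and $t\in\{0,1,2\}$. Suppose that $\bw\in\R^{V(S)}$ satisfies $\|\bw\|^2\le t$ and $(\bw,\br_j)\in\Z$ for all $j\in S$. Then there is exactly one $\bz\in\Z^{V(S)}$ with $\|\bz\|^2\le t$ and $(\bz,\br_j)=(\bw,\br_j)$ for all $j\in S$.
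\end{lemma}

\begin{proof}
Let $z_a$ be an integer nearest to $w_a$, and put $\theta_a=|w_a-z_a|\le|w_a|$. If $ab$ is an edge in $S$, then $w_a+w_b$ or $w_a-w_b$ is an integer, so $\theta_a=\theta_b$. Thus $\theta$ is constant on components, which gives $72\theta_a^2\le\|\bw\|^2\le2$, that is, $\theta_a\le\frac16$ for all $a$. For $j\in S$, the integer $(\bw-\bz,\br_j)$ has absolute value at most $\frac13$ and therefore vanishes. Also $|z_a|\le\frac65|w_a|$, so the integer $\|\bz\|^2$ is at most $\frac{36}{25}t<t+1$.

The difference of two solutions is orthogonal to $\br_j$ for all $j\in S$, so the absolute values of its coordinates are constant on components. It has at most four non-zero coordinates, and hence it is zero.
\end{proof}

\section{Minimal forbidden matrices}\label{secforb}

We now show that, within $\cM$, positive semidefiniteness can be tested on submatrices of bounded order. This is known with the sharp bound $10$: see \cite{KRS} for graphs, and \cite[Theorem 4.2]{Vijayakumar} and \cite[Theorem 4.2]{KYY} for matrices. Any bound suffices for us, and a crude one follows quickly from Lemma \ref{round}.

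\begin{theorem}\label{local}
If $M\in\cM$ is not positive semidefinite, but all its proper principal submatrices are, then $M$ has order at most $217$.
\end{theorem}

\begin{proof}
Suppose that $M$ has order $m>217$. Clearly $M$ is irreducible. It is also non-singular: otherwise, given $\bw$ with $\bw^TM\bw<0$, we could add a vector of the kernel to $\bw$ to make one coordinate zero, without changing $\bw^TM\bw$.

Let $0$ denote a leaf of a spanning tree of the graph of $M$, let $X$ be the set of the other indices, and put $t=M_{00}$. Then $M[X]$ is irreducible and positive semidefinite, of rank at least $m-2$. By Lemma \ref{gram}\,(i), it is the Gram matrix of vectors $\br_j\in\Z^k$ ($j\in X$). By irreducibility, these vectors are non-zero and the multigraph $(V(X),X)$ is connected. It has at least $m-2\ge72$ vertices. Starting from any $j\in X$ and repeatedly adding an edge to a new vertex, we obtain a thick set $S_j\ni j$ with $|S_j|\le72$.

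Let $S$ be a union of at most three of the sets $S_j$. Then $M[S\cup\{0\}]$ has order at most $217$, so it is a Gram matrix. Identify the vectors indexed by $S$ with the $\br_j$, and project the vector indexed by $0$ onto their span. Applying Lemma \ref{round} to the projection, we find that there is a unique $\bz^S\in\Z^{V(S)}$ with
\[
\|\bz^S\|^2\le t\qquad\text{and}\qquad(\bz^S,\br_j)=M_{0j}\quad\text{for all }j\in S.
\]
By uniqueness, $\bz^S$ restricts to $\bz^{S_j}$ whenever $S_j\subseteq S$. Taking $S=S_i\cup S_j$, we see that $\bz^{S_i}$ and $\bz^{S_j}$ agree on their common coordinates. So all the $\bz^S$ are restrictions of one vector $\bz\in\Z^{V(X)}$, and $(\bz,\br_j)=M_{0j}$ for all $j\in X$.

Any three coordinates of $\bz$ occur together in some $\bz^S$, so the sum of their squares is at most $t\le2$. Hence $\bz$ has at most two non-zero coordinates, and $\|\bz\|^2\le t$. Now $M$ is obtained from the Gram matrix of $\bz$ and the $\br_j$ by adding $t-\|\bz\|^2\ge0$ to a diagonal entry. Thus $M$ is positive semidefinite, a contradiction.
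\end{proof}

\begin{corollary}\label{stable}
There exists $\varepsilon\in(0,\frac12)$ with the following property. If $M\in\cM$ and some positive semidefinite matrix $B$ satisfies $|M_{ij}-B_{ij}|\le\varepsilon$ for all $i,j$, then $M$ is positive semidefinite.
\end{corollary}

\begin{proof}
Consider the symmetric matrices of order at most $217$ with entries in $\{0,\pm1,\pm2\}$ that are not positive semidefinite. There are finitely many, and the positive semidefinite cone is closed. So we can choose $\varepsilon\in(0,\frac12)$ such that none of them is entrywise within $\varepsilon$ of a positive semidefinite matrix. For $M$ and $B$ as in the statement, $|M_{ij}|\le\sqrt{B_{ii}B_{jj}}+\varepsilon\le2+2\varepsilon<3$. Hence all principal submatrices of $M$ of order at most $217$ are positive semidefinite, and by Theorem \ref{local} so is $M$.
\end{proof}

\section{Proof of the main theorem}\label{secmain}

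With $\varepsilon$ as in Corollary \ref{stable}, fix
\[
\delta=\frac{\varepsilon}{50}<\frac1{100}\qquad\text{and}\qquad n=\left\lceil\frac{9}{\delta^2}\right\rceil.
\]
Let $G$ be a graph with adjacency matrix $A$ and smallest eigenvalue at least $-3$, and choose vectors $\bv_x$, indexed by its vertices, with Gram matrix $A+3I$. The \emph{centroid} of a clique $C$ with $n$ vertices is $\bc=\frac1n\sum_{y\in C}\bv_y$.

\begin{lemma}\label{centroid}
Let $C$ and $C'$ be $n$-cliques, not necessarily disjoint, with centroids $\bc$ and $\bc'$. Then:
\begin{enumerate}
\item $(\bv_y,\bc)=\|\bc\|^2=1+\frac2n\le1+\delta$ for every $y\in C$;
\item $(\bv_x,\bc)$ is within $\delta$ of $0$ or $1$ for every vertex $x$;
\item $(\bc',\bc)$ is within $2\delta$ of $0$ or $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $\bv_y$ ($y\in C$) have Gram matrix $2I+J$, which gives (i). It follows that the vectors $\bv_y-\bc$ have Gram matrix $2(I-\frac1nJ)$, whose largest eigenvalue is $2$. Therefore
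\[
\sum_{y\in C}(\bw,\bv_y-\bc)^2\le2\|\bw\|^2\qquad\text{for every vector }\bw.
\]
In particular, if $\|\bw\|^2\le3$, then some $y\in C$ satisfies
\[
|(\bw,\bc)-(\bw,\bv_y)|\le\sqrt{6/n}\le\delta.
\]
Taking $\bw=\bv_x$ shows that $(\bv_x,\bc)$ is within $\delta$ of an integer. As $0\le(\bv_x,\bc)\le1+\frac2n$, this proves (ii). Taking $\bw=\bc'$ and applying (ii) to $(\bv_y,\bc')$ proves (iii).
\end{proof}

The cliques are supplied by Ramsey's theorem.

\begin{theorem}[\cite{Ramsey}]\label{ramsey}
For all positive integers $a$ and $b$ there is an integer $R(a,b)$ such that every graph with at least $R(a,b)$ vertices has $a$ pairwise adjacent vertices or $b$ pairwise non-adjacent vertices.
\end{theorem}

Put $K=R(n,10)$.

\begin{theorem}\label{decomp}
If $G$ has smallest eigenvalue at least $-3$ and minimal degree at least $K$, then $A+3I=P^TP+M$, where $P$ is a $(0,1)$-matrix and $M\in\cM$ is positive semidefinite.
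\end{theorem}

\begin{proof}
Choose a maximal set $\{\bc_1,\ldots,\bc_q\}$ of centroids of $n$-cliques such that $|(\bc_i,\bc_j)|\le2\delta$ for $i\ne j$. Let $P_{ix}\in\{0,1\}$ be the integer nearest to $(\bc_i,\bv_x)$. By Lemma \ref{centroid},
\begin{equation}\label{approx}
|(\bc_i,\bc_j)-I_{ij}|\le2\delta\qquad\text{and}\qquad|(\bc_i,\bv_x)-P_{ix}|\le\delta
\end{equation}
for all $i,j,x$. Put $F(x)=\{i\mid P_{ix}\ne0\}$. We claim that $1\le|F(x)|\le3$ for every vertex $x$.

The claw $K_{1,10}$ has the eigenvalue $-\sqrt{10}<-3$, so it is not an induced subgraph of $G$. By Theorem \ref{ramsey}, applied to the neighbors of $x$, the vertex $x$ lies in an $n$-clique. Let $\bc$ be its centroid. By maximality and Lemma \ref{centroid}\,(iii), we have $(\bc,\bc_i)\ge1-2\delta$ for some $i$ (possibly $\bc=\bc_i$). Then $\|\bc-\bc_i\|^2\le6\delta$, and
\[
(\bv_x,\bc_i)\ge(\bv_x,\bc)-\|\bv_x\|\,\|\bc-\bc_i\|\ge1-\sqrt{18\delta}>\tfrac12.
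\]
So $i\in F(x)$. If $F(x)$ contained four indices, then by (\ref{approx}) the sum $\bs$ of the four corresponding centroids would satisfy
\[
\|\bv_x-\bs\|^2\le3-8(1-\delta)+(4+32\delta)=40\delta-1<0.
\]
This proves the claim. Consequently $M:=A+3I-P^TP$, whose diagonal entries are $3-|F(x)|$, belongs to $\cM$.

Finally, let $\bu_x=\bv_x-\sum_iP_{ix}\bc_i$. For any vertices $x$ and $y$, equal or not,
\[
(\bu_x,\bu_y)=(\bv_x,\bv_y)-\sum_{i\in F(x)}(\bc_i,\bv_y)-\sum_{j\in F(y)}(\bv_x,\bc_j)+\sum_{i\in F(x)}\sum_{j\in F(y)}(\bc_i,\bc_j).
\]
By (\ref{approx}) and the claim, the three sums differ from $|F(x)\cap F(y)|=(P^TP)_{xy}$ by at most $3\delta$, $3\delta$ and $18\delta$, respectively. Hence $|(\bu_x,\bu_y)-M_{xy}|\le24\delta<\varepsilon$. A Gram matrix is positive semidefinite, and so is $M$ by Corollary \ref{stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ have minimal degree at least $K$ and smallest eigenvalue $\lambda_{\min}\ge-3$. If $\lambda_{\min}\ge-2$, then $A-\lfloor\lambda_{\min}\rfloor I$ is a positive semidefinite matrix in $\cM$, and Lemma \ref{gram}\,(ii) applies to it. Otherwise $\lfloor\lambda_{\min}\rfloor=-3$. Take $P$ and $M$ from Theorem \ref{decomp}, and use Lemma \ref{gram}\,(ii) to write $2M=Q^TQ$ with $Q$ integral. Then
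\[
2(A+3I)=N^TN\qquad\text{for the integral matrix }N=\begin{pmatrix}P\\P\\Q\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{remark}
The same argument, with the same $K$, gives the extensions in \cite[Remark 1.4\,(ii)]{KYY} and \cite[Theorem 1.3]{CKLY2}. Put $\tau=3+\delta$, and let $A$ be the adjacency matrix of a signed graph with smallest eigenvalue at least $-\tau$ and minimal degree at least $K$. Let the $\bv_x$ have Gram matrix $A+\tau I$, and let an $n$-clique now mean $n$ vectors $\pm\bv_y$ with pairwise inner products $1$. There are three changes.
\begin{enumerate}
\item To put $\bv_x$ in an $n$-clique, sign the vectors of the neighbors of $x$ so that they have inner product $1$ with $\bv_x$. If ten of them had pairwise non-positive inner products, their sum $\bs$ would give $100=(\bv_x,\bs)^2\le10\tau^2$, which is false. So Theorem \ref{ramsey} applies as before.
\item In Lemma \ref{centroid}, the matrix $2I+J$ becomes $(\tau-1)I+J$. Since $\tau(\tau-1)\le9$, the lemma holds with $\|\bc\|^2=1+\frac{\tau-1}{n}$ and with $0,\pm1$ in place of $0,1$.
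\item In Theorem \ref{decomp}, the matrix $P$ has entries $0,\pm1$, and each $\bc_i$ is used with the appropriate sign. The quantities $\sqrt{18\delta}$, $40\delta$ and $24\delta$ become $\sqrt{19\delta}$, $41\delta$ and $25\delta$.
\end{enumerate}
Thus $A+3I=P^TP+M$ with $M\in\cM$ positive semidefinite. In particular, the smallest eigenvalue is at least $-3$. By the proof of Lemma \ref{gram}, the matrix $A+3I$ is the Gram matrix of vectors in an orthogonal sum of some $\Z^k$ and copies of $E_8$.
\end{remark}

We have made no attempt to keep $K$ small, and the value obtained here is far above the lower bound $K\ge166$ of \cite{KRY,KYY}. We close with the problem that this leaves open.

\begin{problem}
Determine the least $K$ for which Theorem \ref{main} holds.
\end{problem}

\end{document}
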